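\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\X}{\mathsf X}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\un}{\mathbf 1}
\newcommand{\rmd}{\mathrm d}
\newcommand{\ts}{\theta_\star}
\newcommand{\tu}{\tilde\theta}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\SHUS}{SHUS$^\alpha_\rho$}

\title{Adaptive importance sampling with partial biasing on infinitely many strata: sharp conditions for convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the \SHUS{} algorithm of Fort, Jourdain, Leli\`evre and Stoltz, which contains Self Healing Umbrella Sampling and a discrete form of well-tempered metadynamics. Its convergence is known for finitely many strata and a proposal density bounded from below. We allow infinitely many strata, as required by an unbounded collective variable, and replace the lower bound by a spectral gap for the unbiased kernel. Suppose that the $i$-th stratum has probability $O(\exp(-ci^\beta))$, and let $\alpha\in(0,1]$ be the stepsize exponent. The importance sampling estimators converge almost surely if $\alpha\beta>1$, and the adaptive weights converge almost surely if $1/\alpha+1/\beta<2$, at polynomial rates. For power-law biasing both conditions are optimal: convergence can fail already on the critical curves. For $\alpha=1$ and partial biasing, the estimators satisfy a central limit theorem with the same variance as if the free energy were known.
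\end{abstract}

\section{Introduction}

A Markov chain with local moves explores a multimodal distribution $\pi\,\rmd\lambda$ slowly. Free energy methods address this by cutting the state space $\X$ into strata $\X_1,\X_2,\dots$, usually the bins of a collective variable, and by penalizing the likely ones. Let $I(x)$ be the index of the stratum containing $x$, and set
\[
\ts(i):=\int_{\X_i}\pi\,\rmd\lambda,\qquad
Z:=\sum_i\frac{\ts(i)}{\rho(\ts(i))},\qquad
\pi^\rho_{\ts}(x):=\frac{\pi(x)}{Z\,\rho(\ts(I(x)))}.
\]
One would like to sample $\pi^\rho_{\ts}$ and to reweight the samples. The choice $\rho(t)=t$ equalizes the strata, whereas $\rho(t)=t^a$ with $a<1$ removes only a part of the free energy. As $\ts$ is unknown, it is replaced by an estimate $\theta_n$ built along the trajectory.

The \SHUS{} algorithm of Fort, Jourdain, Leli\`evre and Stoltz~\cite{FJLS18} does this with self-tuned stepsizes of order $n^{-\alpha}$. It extends Self Healing Umbrella Sampling~\cite{SHUS} and discrete well-tempered metadynamics~\cite{BBP}. Theorem~3.1 of~\cite{FJLS18} gives the convergence of $\theta_n$ and of the estimators for $\alpha\in(1/2,1]$. It assumes that the partition is finite, that $\pi$ is bounded, and that the proposal density is symmetric and bounded from below on $\X^2$.

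Collective variables such as distances or energies are unbounded, and their bins form an infinite partition. Partial biasing is well suited to this case, since $Z$ is finite as soon as $\sum_i\ts(i)^{1-a}<\infty$. Yet the convergence results that we know for algorithms of this kind assume finitely many strata~\cite{FJKLS,FJLS17,FJLS18}, a finite state space~\cite{DHE}, or a collective variable with compact range~\cite{BB}. Bena\"im and Br\'ehier~\cite{BB} describe compactness as crucial to their analysis of the diffusion case and leave its removal open. The works~\cite{DPV,BR} study the averaged equation of well-tempered metadynamics.

\medskip
Our first contribution is to determine when \SHUS{} converges on a countable partition. We assume a spectral gap for the unbiased kernel and the bound $\ts(i)\le C\exp(-ci^\beta)$. Then
\[
\text{the estimators converge if }\ \alpha\beta>1,\qquad
\text{the weights converge if }\ \frac1\alpha+\frac1\beta<2 .
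\]
We obtain rates, and a central limit theorem when $\alpha=1$. For a finite partition $\beta$ is arbitrary, and \cite[Theorem~3.1]{FJLS18} follows under weaker assumptions.

Our second contribution is to show that, for $\rho(t)=t^a$, neither inequality can be relaxed, even to an equality. The obstruction comes from the strata which have never been visited. They attract the chain, repel it once they are filled, and a sequence of them can carry it far into the tails.

The usual route through a Lyapunov function and recurrence in compact sets is not available here. We use instead an explicit measure which is subinvariant for the pair (position, weights). Several ingredients have antecedents. The time change by the importance weights appears in~\cite{BB}. Invariant measures for the pair (position, bias) are known for constant-rate metadynamics in the adiabatic case~\cite{BLP,JLZ}. Bounding a Feynman--Kac operator through a spectral gap is classical~\cite{Lez,Wu}. That varying conductances can make a walk transient is shown in~\cite{ABGK}.

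Section~\ref{sec:algo} describes the algorithm and Section~\ref{sec:res} states the results. They are applied to well-tempered metadynamics in Section~\ref{sec:wt} and proved in Section~\ref{sec:proofs}.

\section{The \SHUS{} algorithm}\label{sec:algo}

Let $\lambda$ be a $\sigma$-finite measure on $\X\subset\R^D$. We discard the points where the density $\pi$ vanishes, and write $\pi(f)=\int f\pi\,\rmd\lambda$ and $\bar f=f-\pi(f)$. There are $d$ strata, $2\le d\le\infty$, each of positive probability. Let $q(x,x')$ be a proposal density, not necessarily symmetric, with $\int q(x,\cdot)\,\rmd\lambda\le1$. Let $\rho:(0,1)\to(0,\infty)$. For $\theta\in(0,1)^d$, set
\[
w_\theta(x):=\rho(\theta(I(x))),\qquad \nu_\theta:=\frac{\pi}{w_\theta}\,\lambda,\qquad
\Phi_\theta(x,x'):=\frac{\pi(x)q(x,x')}{w_\theta(x)}\wedge\frac{\pi(x')q(x',x)}{w_\theta(x')} .
\]
The Metropolis--Hastings kernel $P_\theta$ jumps from $x$ with density $p_\theta(x,x'):=w_\theta(x)\Phi_\theta(x,x')/\pi(x)$, and otherwise stays at $x$. It is reversible with respect to $\nu_\theta$, whose mass may be infinite. Its Dirichlet form is
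\[
\cE_\theta(\psi):=\frac12\iint(\psi(x)-\psi(x'))^2\,\Phi_\theta(x,x')\,\rmd\lambda(x)\rmd\lambda(x').
\]

Fix $\alpha\in(0,1]$ and $\gamma,\mu>0$. As in~\cite{FJLS18}, let $g(s)=(\ln(1+s))^{\alpha/(1-\alpha)}$ if $\alpha<1$, and $g(s)=s^\mu$ if $\alpha=1$.

\medskip\noindent\textbf{Algorithm.} Start from a possibly random $(X_0,\tu_0,S_0)$ with $0<\tu_0(i)<S_0$ for all $i$. For $n\ge1$:
\begin{itemize}
\item set $\theta_{n-1}=\tu_{n-1}/S_{n-1}$ and $\gamma_n=\gamma/g(S_{n-1})$;
\item draw $X_n$ from $P_{\theta_{n-1}}(X_{n-1},\cdot)$ and set $w_n=w_{\theta_{n-1}}(X_n)$;
\item set $\tu_n(i)=\tu_{n-1}(i)+\gamma_nS_{n-1}w_n\un_{\X_i}(X_n)$ and $S_n=S_{n-1}(1+\gamma_nw_n)$.
\end{itemize}
When $S_0=\sum_i\tu_0(i)$, this is the algorithm of~\cite{FJLS18}. Leaving $S_0$ free also allows constant initial weights on infinitely many strata. We define the \emph{clock} and the importance sampling estimator by
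\[
t_n:=\sum_{k=1}^nw_k,\qquad \widehat\pi_n(f):=\frac1{t_n}\sum_{k=1}^nw_kf(X_k).
\]

\section{Long-time behavior of the algorithm}\label{sec:res}

\subsection{General assumptions}

Let $\cE$ be the Dirichlet form of the unbiased kernel, obtained by replacing $w_\theta$ with $1$.
\begin{description}
\item[A1] There is $\kappa\in(0,1]$ such that $\cE(\psi)\ge\kappa\operatorname{Var}_\pi(\psi)$ for all $\psi\in L^2(\pi)$. For every $x$, the set $\{x':q(x,x')q(x',x)>0\}$ has positive $\lambda$-measure.
\item[A2] There are $\beta,c,C>0$ such that $\ts(i)\le C\exp(-ci^\beta)$ for all $i$.
\item[A3] Almost surely, $\inf_ii^p\,\tu_0(i)>0$ for some $p\ge0$.
\item[R] The function $\rho$ is non-decreasing and $t\mapsto\rho(t)/t$ is non-increasing.
\end{description}
If $d<\infty$, then A3 is automatic and A2 holds for every $\beta$. The assumptions of~\cite{FJLS18} contain R, and they imply A1 with $\kappa=1\wedge(\inf q/\sup\pi)$.

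Under R the function $\rho$ is bounded. Rescaling $\rho$ and $\gamma$, we assume that $\sup\rho=1$, and we set $\rho=1$ on $[1,\infty)$. Then
\begin{equation}\label{eq:rho}
t\le\rho(t)\le1\quad(t\le1),\qquad|\ln\rho(t)-\ln\rho(t')|\le|\ln t-\ln t'| .
\end{equation}

\subsection{Convergence results}

For $\beta>1$, put
\[
b:=\frac{(1-\alpha)\beta}{\beta-1},\qquad
\zeta:=\begin{cases}(\alpha-b)/2&\text{if }\alpha<1,\\ \min(1/2,1/\mu)&\text{if }\alpha=1.\end{cases}
\]
The condition $\alpha\beta>1$ reads $b<1$, and the stronger condition $1/\alpha+1/\beta<2$ reads $b<\alpha$. Here is our main result.

\begin{thm}\label{thm:main}
Assume A1--A3 and R. Let $f$ be bounded and measurable, and let $\eps>0$.
\begin{enumerate}
\item[(i)] If $\alpha\beta>1$, then almost surely $\liminf_n\ln t_n/\ln n>0$ and
\[
\widehat\pi_n(f)=\pi(f)+O\big(t_n^{-(1-b)/2+\eps}\big).
\]
\item[(ii)] If $1/\alpha+1/\beta<2$, then almost surely
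\[
\sup_i|\theta_n(i)-\ts(i)|=O\big(t_n^{-\zeta+\eps}\big).
\]
The supremum may be replaced by a sum when $\tu_0$ is summable.
\end{enumerate}
\end{thm}

The two conditions, which coincide for $\alpha=1$, are optimal.

\begin{thm}\label{thm:sharp}
Let $\rho(t)=t^a$ with $a\in(0,1]$, and let $\alpha\in(0,1]$ and $\beta,\gamma,\mu>0$. In each of the following cases there is a model on a countable space which satisfies A1--A3, with $S_0=\sum_i\tu_0(i)=1$, and has the stated property.
\begin{enumerate}
\item[(i)] If $\alpha\beta\le1$: with positive probability, $\X_1$ is never visited and $\theta_n(1)\to0$.
\item[(ii)] If $\alpha<1$ and $1/\alpha+1/\beta\ge2$: almost surely, $(\theta_n(1),\theta_n(2))$ does not converge to $(\ts(1),\ts(2))$.
\end{enumerate}
\end{thm}

We next compare the clock with the number of iterations.

\begin{cor}\label{cor:lln}
Assume A1--A3, R and $1/\alpha+1/\beta<2$. Assume also that $d<\infty$, or that $\inf_t\rho(t)/t^a>0$ for some $a\in[0,1)$ with $a\alpha+b<1$. Then $Z<\infty$ and, for every bounded measurable $f$, almost surely,
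\begin{equation}\label{eq:lln}
\frac n{t_n}\to Z,\qquad\frac1n\sum_{k=1}^nf(X_k)\to\int f\,\pi^\rho_{\ts}\,\rmd\lambda .
\end{equation}
Suppose that $d<\infty$ and let $Z_n=\sum_i\theta_n(i)/\rho(\theta_n(i))$. Then $n^{-1}\sum_{k\le n}Z_{k-1}w_kf(X_k)\to\pi(f)$ almost surely. If in addition $-1$ is not in the $L^2(\nu_{\ts})$ spectrum of $P_{\ts}$, then
\[
\E[f(X_n)]\to\int f\,\pi^\rho_{\ts}\,\rmd\lambda,\qquad\E[Z_{n-1}w_nf(X_n)]\to\pi(f).
\]
\end{cor}

The last condition excludes periodicity. It holds in the setting of~\cite{FJLS18}, by the minorization in Proposition~6.1 there. All the conclusions of \cite[Theorem~3.1]{FJLS18} are thus recovered. They now also hold for local proposals, and for $\alpha=1$, $\mu<1$ and a general $\rho$, two cases left open in that paper.

\begin{thm}\label{thm:clt}
Let $\alpha=1$ and $\beta>1$. Assume A1--A3 and R, and that $d<\infty$ or $\inf_t\rho(t)/t^a>0$ for some $a\in[0,1)$. For every bounded measurable $f$, the sequence $\sqrt n\,(\widehat\pi_n(f)-\pi(f))$ converges in law to $\mathcal N(0,Z\sigma^2)$, where
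\[
\sigma^2:=2\mathcal V(\ts)-\pi(w_{\ts}\bar f^{\,2}),\qquad
\mathcal V(\theta):=\sup_{\psi\in L^2(\pi)}\big\{2\pi(\bar f\psi)-\cE_\theta(\psi)\big\}.
\]
\end{thm}

The number $Z\sigma^2$ is the asymptotic variance~\cite{KV} of the function $Zw_{\ts}\bar f$ along the stationary chain with kernel $P_{\ts}$. Learning the weights therefore costs nothing at first order. For diffusions with a compact collective variable, the analogous property of the mean square error is in~\cite{BB}.

We do not know whether the condition $a\alpha+b<1$, which is automatic for $\alpha=1$, is optimal for~\eqref{eq:lln}. We treat neither the convergence in law of $X_n$ when $d=\infty$, nor the convergence of $\theta_n$ when $d<\infty$ and $\alpha\le1/2$.

\medskip
The positive results rest on one estimate, which does not use A2. Let $\eta(s)=sg'(s)/g(s)$ and $\bar\eta=1\vee\sup\eta<\infty$. For integers $2\le K\le d$ and $L\ge2\vee\ln S_0$, define
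\begin{gather*}
H:=\ln K+\ln(3+g(e^L)),\qquad B:=KLH,\\
\tau:=\inf\{n\ge1:\ I(X_n)>K\ \text{ or }\ S_n>e^L\ \text{ or }\ \gamma_nw_n>1/(4\bar\eta)\}.
\end{gather*}
Put $\Delta(\theta,\theta')=\sup_i|\ln\theta(i)-\ln\theta'(i)|$. A measurable function $F(x,\theta)$ with values in $[-1,1]$ is called \emph{admissible} if $|F(x,\theta)-F(x,\theta')|\le\Delta(\theta,\theta')$ and
\[
\int F(\cdot,\theta)\,\psi^2\,\rmd\nu_\theta\le\cE_\theta(\psi)\qquad\text{for all $\theta$ and all $\psi\in L^2(\nu_\theta)$.}
\]

\begin{prop}\label{prop:key}
Assume A1, A3 and R. Let $(\tu_0,S_0)$ be deterministic and let $X_0$ have law $\pi\,\rmd\lambda$. There is a constant $C$ such that, for all $K$ and $L$:
\begin{enumerate}
\item[(a)] $\tau\le e^{CH}$ and $\sum_{1\le k<\tau}\Delta(\theta_k,\theta_{k-1})\le CB$;
\item[(b)] $\P(I(X_\tau)>K)\le K^{-L}+e^{CB}\sum_{i>K}i^p\ts(i)$;
\item[(c)] for every finite family $\mathcal F$ of admissible functions, with probability at least $1-2K^{-L}$,
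\[
\sum_{k=m+1}^nF(X_k,\theta_{k-1})\le CB+\ln|\mathcal F|\qquad\text{for all $F\in\mathcal F$ and $0\le m<n<\tau$.}
\]
\end{enumerate}
\end{prop}

This explains the thresholds. Adaptation on $K$ strata can increase a probability by a factor of about $e^{KL}$, with $L=\ln S_n\approx t_n^{1-\alpha}$. The chain thus reaches the strata with $K^\beta\lesssim KL$, for which $KL\lesssim t_n^b$. The estimators converge when $t_n^b$ is small compared with $t_n$. The weights converge when it is small compared with $1/\gamma_n\approx t_n^\alpha$, the length of their memory.

\section{Application to well-tempered metadynamics}\label{sec:wt}

By \cite[Section~4]{FJLS18}, discrete well-tempered metadynamics is the case $\alpha=1$, $\rho(t)=t^a$ and $\mu=1-a$, with $a\in(0,1)$. The update becomes $\tu_n(i)=\tu_{n-1}(i)+\gamma\tu_{n-1}(i)^a\un_{\X_i}(X_n)$, and $S_n$ plays no role in the dynamics. At unit temperature the bias potential is $a\ln\tu_n$. A zero initial bias means $\tu_0\equiv1$, which satisfies A3 (take $S_0=2$).

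Under A1, and A2 with $\beta>1$, the method therefore converges without confining walls. For all $i,j$ and $\eps>0$, almost surely,
\[
\ln\frac{\tu_n(i)}{\tu_n(j)}=\ln\frac{\ts(i)}{\ts(j)}+O(n^{-1/2+\eps}),
\]
and both~\eqref{eq:lln} and Theorem~\ref{thm:clt} apply. For equal bins of a collective variable $z\in\R^m$ whose free energy grows like $|z|^s$, one has $\beta=s/m$.

To check A1, let $\pi\propto e^{-V}$ on $\R^D$, where $V$ is $C^1$ and, as $|x|\to\infty$,
\[
\frac{x\cdot\nabla V(x)}{|x|}\to\infty,\qquad\liminf\frac{x\cdot\nabla V(x)}{|x|\,|\nabla V(x)|}>0 .
\]
The Gaussian random walk Metropolis kernel is then geometrically ergodic \cite[Theorem~4.3]{JH}. Being reversible, it has a spectral gap \cite[Theorem~2.1]{RR}. An example is the two-dimensional potential of \cite[Section~5]{FJLS18}, taken on the whole plane and cut into vertical strips of equal width. There $\beta=4$, so the estimators of \SHUS{} converge for $\alpha>1/4$ and its weights converge for $\alpha>4/7$.

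\section{Proofs}\label{sec:proofs}

We write $u_n$ for $\tu_n$, and $e_i$ for the $i$-th unit vector. The positive constants $C$ and $c$ may change at each occurrence. Unless otherwise stated they may depend on the model and on $(u_0,S_0)$, but never on $K$, $L$ or $n$.

\subsection{Preliminaries}\label{sec:prelim}

\paragraph{The clock.} Let $G(s)=\gamma^{-1}\int_{S_0}^sg(v)\,\rmd v/v$. The update of $S_n$ gives
\[
\frac{w_n}{1+\gamma_nw_n}\le G(S_n)-G(S_{n-1})\le w_n(1+\gamma_nw_n)^{\bar\eta}.
\]
Hence, with constants depending only on $\alpha,\mu,\gamma$ and $S_0$,
\begin{equation}\label{eq:clock}
ct_n\le G(S_n)\le Ct_n,\qquad g(S_n)\le C(1+t_n)^\alpha,\qquad\ln S_n\le C(1+t_n).
\end{equation}
If $S_n\to\infty$, it follows that $t_n\to\infty$ and $\gamma_n\asymp t_n^{-\alpha}$, with $\ln S_n\asymp t_n^{1-\alpha}$ for $\alpha<1$ and $S_n\asymp t_n^{1/\mu}$ for $\alpha=1$. If $S_n$ is bounded, then $\sum\gamma_nw_n<\infty$. In both cases $\gamma_nw_n\to0$. We shall also often use that, for $i=I(X_k)$,
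\begin{equation}\label{eq:mult}
\frac{u_k(i)}{u_{k-1}(i)}=1+\gamma_k\frac{\rho(\theta_{k-1}(i))}{\theta_{k-1}(i)}\ge(1+\gamma_k)\vee\frac{S_k}{S_{k-1}} .
\end{equation}

\paragraph{Reduction.} Let $\Omega_0=\{\gamma_nw_n\le1/(4\bar\eta)\text{ for all }n\ge1\}$. Consider an asymptotic statement, almost sure or in probability, which is not affected by deleting finitely many iterations. It suffices to prove it \emph{on $\Omega_0$, for deterministic $(u_0,S_0)$ satisfying A3 and $X_0\sim\pi\,\rmd\lambda$.}

Indeed, condition on the initial state. Until the first jump, $\theta_n(I(X_0))$ increases and the other components decrease. The jump probability, which is positive by A1, is thus non-decreasing, and a jump eventually occurs. Let $\Omega_m$ be the event that a jump has occurred by time $m\ge1$ and that $\gamma_nw_n\le1/(4\bar\eta)$ for all $n>m$. Then $\P(\Omega_m)\to1$. The pair $(u_m,S_m)$ takes countably many values, all satisfying A3. On the event that a jump has occurred, the law of $X_m$ is absolutely continuous with respect to $\pi\,\rmd\lambda$. The Markov property at time $m$ transfers the statement to $\Omega_m$.

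\subsection{Proof of Proposition~\ref{prop:key}}

For $1\le k<\tau$, the logarithm of the left-hand side of~\eqref{eq:mult} is at least $\ln(1+\gamma/g(e^L))$, and also at least $\Delta(\theta_k,\theta_{k-1})$. The sum of these logarithms is at most $\sum_{i\le K}\ln(e^L/u_0(i))\le CK(L+\ln K)$. Since $\ln L\le CH$, this proves~(a). Fix an integer $N\le e^{CH}$ such that $\tau\le N$.

For (b) and (c), we first perturb the initial weights so that they have a density. We then compare the perturbed process with a subinvariant measure.

\begin{lem}\label{lem:sens}
There is a constant $C_1$ with the following property. Let $0<h\le e^{-C_1LH}$ and $v\in[0,h]^K$. Start from $u'_0=u_0+\sum_iv_ie_i$ and $S'_0=S_0+\sum_iv_i$, and update $(u'_n,S'_n)$ along the same sequence of strata as $(u_n,S_n)$. Then, for all $n<\tau$,
\[
\sup_j\Big|\ln\frac{u'_n(j)}{u_n(j)}\Big|+\Big|\ln\frac{S'_n}{S_n}\Big|\le he^{C_1LH}.
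\]
\end{lem}

\begin{proof}
Put $\delta_n(j)=|\ln(u'_n(j)/u_n(j))|$, $D_n=|\ln(S'_n/S_n)|$ and $M_n=\sup_j\delta_0(j)\vee\max_{k\le n}D_k$. Then $M_0\le CK^{p+1}h$. For $y,z>0$ and $|x|\le1$,
\begin{equation}\label{eq:elem}
\Big|\ln\frac{y+ze^x}{y+z}\Big|\le2|x|\ln\frac{y+z}y .
\end{equation}
Indeed, with $r=z/(y+z)$, we have $rx\le\ln(1-r+re^x)\le r(e^x-1)$ and $r\le-\ln(1-r)$.

Suppose that $n+1<\tau$ and $\bar\eta M_n\le1$. For $k\le n$, let $\eta_k$ be the supremum of $\eta$ on $[S_k/e,eS_k]$, so that $|\ln(\gamma'_{k+1}/\gamma_{k+1})|\le\eta_kD_k\le1$. By R, the map $(y,s)\mapsto y+\gamma'_{k+1}s\rho(y/s)$ is non-decreasing in each variable, and it is homogeneous of degree one. With~\eqref{eq:elem} this gives, for every $j$,
\[
\delta_{k+1}(j)\le\delta_k(j)\vee D_k+2\eta_kD_k\ln\frac{u_{k+1}(j)}{u_k(j)} .
\]
We claim that $\sum_{k\le n}\eta_k\ln(u_{k+1}(j)/u_k(j))\le CH$. The sum vanishes for $j>K$. For $\alpha=1$ it is at most $C(L+\ln K)\le CH$. For $\alpha<1$ we have $\eta(s)\le C/\ln(2+s)$ and $u_{k+1}(j)\le2S_k$, so it is at most
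\[
C\int_{u_0(j)}^{e^L}\frac{\rmd y}{y\ln(2+y)}\le C(\ln K+\ln L)\le CH .
\]
Consequently $\delta_k(j)\le CHM_n$ for all $k\le n+1$. By~\eqref{eq:rho},
\[
\Big|\ln\frac{\gamma'_{n+1}w'_{n+1}}{\gamma_{n+1}w_{n+1}}\Big|\le C_2HM_n
\]
for some constant $C_2\ge\bar\eta$. If $C_2HM_n\le1$, then~\eqref{eq:elem} yields $D_{n+1}\le D_n+2C_2HM_n\ln(S_{n+1}/S_n)$, hence $M_{n+1}\le M_n(S_{n+1}/S_n)^{2C_2H}$. For $C_1$ large enough, induction on $n<\tau$ gives $M_n\le M_0(e^L/S_0)^{2C_2H}\le1/(C_2H)$, and the lemma follows.
\end{proof}

\paragraph{A coupling.} Define $h$ by $he^{C_1LH}=\epsilon:=K^{-L}/(2\bar\eta N)$, so that $h^{-K}\le e^{CB}$. Let $v$ be uniform on $[0,h]^K$ and independent of the algorithm. Run a second copy $(X'_n,u'_n,S'_n)$ from $(X_0,u'_0,S'_0)$. As long as the two positions agree, use the same proposals and the same uniform variables for acceptance. The acceptance probabilities of $P_\theta$ and $P_{\theta'}$ differ by at most $2\Delta(\theta,\theta')$. By Lemma~\ref{lem:sens}, the event
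\[
\mathcal C:=\{X'_n=X_n\text{ for all }n\le\tau\}
\]
has probability at least $1-2N\epsilon\ge1-K^{-L}$. On $\mathcal C$, for $n<\tau$,
\begin{equation}\label{eq:close}
\Delta(\theta_n,\theta'_n)\le\epsilon,\qquad S'_n\le2e^L,\qquad\gamma'_nw'_n\le1/(2\bar\eta)\quad(n\ge1).
\end{equation}

\paragraph{A subinvariant measure.} For $y\in\R^K$, set $S(y)=S_0+\sum_{i\le K}(y_i-u_0(i))$ and $y_j=u_0(j)$ for $j>K$. Let
\[
U=\{y:\ y_i\ge u_0(i)\text{ for all }i\le K,\ S(y)\le2e^L\}.
\]
As a subscript or as an argument of $F$, the vector $y$ stands for $\theta=(y_j/S(y))_j$. A visit to $\X_i$, $i\le K$, replaces $y$ by
\[
T_iy=y+a_i(y)e_i,\qquad a_i(y)=\frac{\gamma S(y)}{g(S(y))}\,\rho\Big(\frac{y_i}{S(y)}\Big).
\]
Let $U_i=\{y\in U:T_iy\in U,\ a_i(y)\le S(y)/(2\bar\eta)\}$. On $\X\times U$, define two operators and a measure:
\begin{gather*}
\mathsf P\varphi(x,y)=\int P_y(x,\rmd x')\varphi(x',y),\qquad
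\mathsf T\varphi(x,y)=\sum_{i\le K}\un_{\X_i}(x)\un_{U_i}(y)\,\varphi(x,T_iy),\\
\mathsf M(\rmd x,\rmd y)=\nu_y(\rmd x)\,\Psi(y)\,\rmd y,\qquad\Psi(y)=S(y)^{4\bar\eta}\prod_{i\le K}y_i .
\end{gather*}
The product $\mathsf{PT}$ is the transition operator of the second copy, killed when the indicators in $\mathsf T$ vanish. By~\eqref{eq:close}, on $\mathcal C$ it is not killed before time $\tau$. The operator $\mathsf P$ preserves $\mathsf M$.

\begin{lem}\label{lem:sub}
For all $\varphi\ge0$, $\int\mathsf T\varphi\,\rmd\mathsf M\le\int\varphi\,\rmd\mathsf M$. In particular, $\mathsf T$ is a contraction of $L^2(\mathsf M)$.
\end{lem}

\begin{proof}
Let $y\in U_i$, $S=S(y)$ and $r>0$. The product $S\rho(y_i/S)$ does not decrease when $r$ is added to both $y_i$ and $S$. Hence
\[
a_i(y+re_i)\ge a_i(y)(1+r/S)^{-\bar\eta}\ge a_i(y)(1-\bar\eta r/S).
\]
Since $1-\bar\eta x\ge(1+x)^{-4\bar\eta}$ for $0\le x\le1/(2\bar\eta)$, we obtain
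\[
\frac{(T_i(y+re_i))_i-(T_iy)_i}r\ge\Big(\frac{S(y)}{S(T_iy)}\Big)^{4\bar\eta}.
\]
The map $T_i$ is locally Lipschitz and changes only the $i$-th coordinate. It is therefore injective on $U_i$, and its Jacobian $J_i$ is almost everywhere on $U_i$ at least the right-hand side above. For $x\in\X_i$, R gives $w_{T_iy}(x)/w_y(x)\le(T_iy)_i/y_i$. Thus
\[
\frac{\Psi(y)}{w_y(x)}\le J_i(y)\,\frac{\Psi(T_iy)}{w_{T_iy}(x)},
\]
and a change of variables proves the inequality. The last claim follows from $(\mathsf T\varphi)^2=\mathsf T(\varphi^2)$.
\end{proof}

\paragraph{Proof of (b).} On $U$ we have $e^{-CB}\le\Psi\le e^{CB}$, and $w_y\ge u_0(i)/(2e^L)$ on $\X_i$. The volume of $U$ is at most $(2e^L)^K$. The initial law of the second copy therefore has a density $\varphi_0$ with respect to $\mathsf M$, and
\begin{equation}\label{eq:sizes}
\|\varphi_0\|_{L^2(\mathsf M)}^2\le\|\varphi_0\|_\infty\le e^{CB},\qquad\mathsf M(\X_i\times U)\le e^{CB}i^p\ts(i).
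\end{equation}
By Lemma~\ref{lem:sub},
\[
\P(\mathcal C,\ I(X_\tau)>K)\le\sum_{n=1}^N\int\varphi_0\,(\mathsf{PT})^{n-1}\mathsf P\un_{\{I>K\}}\,\rmd\mathsf M\le N\|\varphi_0\|_\infty\,\mathsf M(I>K),
\]
which gives (b).

\paragraph{Proof of (c).} Let $F$ be admissible and $\mathsf A=e^{F/2}\mathsf Pe^{F/2}$. Fix $y$, let $\varphi\in L^2(\nu_y)$, and put $\psi=e^{F/2}\varphi$. In $L^2(\nu_y)$,
\[
\langle\varphi,\mathsf A\varphi\rangle=\|\psi\|^2-\cE_y(\psi)\le\int(1-F)\psi^2\,\rmd\nu_y\le\int e^{-F}\psi^2\,\rmd\nu_y=\|\varphi\|^2 .
\]
The operator $\mathsf A$ is self-adjoint and $|\langle\varphi,\mathsf A\varphi\rangle|\le\langle|\varphi|,\mathsf A|\varphi|\rangle$. It is thus a contraction of each $L^2(\nu_y)$, and of $L^2(\mathsf M)$. For $0\le m<n\le N$, set
\[
\Sigma_{m,n}=\frac12\sum_{k=m+1}^n\big(F(X'_{k-1},\theta'_{k-1})+F(X'_k,\theta'_{k-1})\big).
\]
By~\eqref{eq:sizes} and the Cauchy--Schwarz inequality,
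\[
\E\big[e^{\Sigma_{m,n}};\ \mathcal C,\ n<\tau\big]\le\int\varphi_0\,(\mathsf{PT})^m(\mathsf{AT})^{n-m}\un_{\{I\le K\}}\,\rmd\mathsf M\le e^{CB}.
\]
On $\mathcal C\cap\{n<\tau\}$, the sum in (c) differs from $\Sigma_{m,n}$ by at most $N\epsilon+1+\sum_{k<\tau}\Delta(\theta_k,\theta_{k-1})\le CB$. We conclude by Markov's inequality and a union bound over at most $N^2|\mathcal F|$ triples $(m,n,F)$, since $e^{-B}\le K^{-L}$.\qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We work in the reduced setting of Section~\ref{sec:prelim}.

\begin{lem}\label{lem:conc}
Consider at most $2^{K+1}$ measurable functions $f:\X\to[0,1]$. With probability at least $1-2K^{-L}$, for each of them and all $0\le m<n<\tau$,
\begin{align}
\Big|\sum_{k=m+1}^nw_k\bar f(X_k)\Big|&\le C\big(\sqrt{(t_n-t_m)B}+B\big),\label{eq:conc}\\
\sum_{k=1}^nw_kf(X_k)&\le2\pi(f)t_n+CB.\label{eq:rare}
\end{align}
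The constant $C$ does not depend on the functions.
\end{lem}

\begin{proof}
As $w_\theta\le1$, we have $L^2(\nu_\theta)\subset L^2(\pi)$ and $\cE_\theta\ge\cE\ge\kappa\operatorname{Var}_\pi$. Moreover,
\[
|\pi(\bar f\psi^2)|=|\pi(\bar f(\psi^2-\pi(\psi)^2))|\le2\sqrt{\operatorname{Var}_\pi(\psi)\,\pi(\psi^2)},\qquad
\pi(f\psi^2)\le2\operatorname{Var}_\pi(\psi)+2\pi(f)\pi(\psi^2).
\]
Hence $\kappa w_\theta(s\bar f-s^2)$, for $|s|\le1/2$, and $\frac\kappa2w_\theta(f-2\pi(f))$ are admissible. Apply Proposition~\ref{prop:key}(c) to these functions, with $s=\pm1/(2j)$ and $1\le j\le N$. The second kind gives~\eqref{eq:rare}. The first gives~\eqref{eq:conc} for $j=\lceil\sqrt{(t_n-t_m)/B}\rceil$.
\end{proof}

\paragraph{Divergence of the clock.} On $\Omega_0\cap\{\sup_nS_n\le e^L\}$ we have $I(X_\tau)>K$ for every $K$. If $d<\infty$, this is impossible for $K=d$. If $d=\infty$, let $K\to\infty$ in Proposition~\ref{prop:key}(b). Since $B=O(K\ln K)$ and $\beta>1$, the event is negligible. Thus $S_n\to\infty$ almost surely on $\Omega_0$.

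\paragraph{The visited strata.} Fix a small $\eps>0$. Set $K_L=d\wedge\lceil L^{1/(\beta-1)+\eps}\rceil$ if $\alpha<1$, and $K_L=d\wedge\lceil L^{3/(\beta-1)}\rceil$ if $\alpha=1$. Let $B_L$ be the corresponding value of $B$. We have $H=O(\ln L)$ in the first case and $H=O(L)$ in the second, so $B_L=o(K_L^\beta)$ when $d=\infty$. By A2, the bounds of Proposition~\ref{prop:key}(b) are summable in $L$.

We may assume that $0\le f\le1$. Apply Lemma~\ref{lem:conc} to $f$ and to the indicators of all unions of strata of index at most $K_L$. By the Borel--Cantelli lemma, almost surely on $\Omega_0$ and for all large $L$, the time $\tau$ is the first $n$ with $S_n>e^L$, and \eqref{eq:conc}--\eqref{eq:rare} hold. With $L_n=\lceil\ln S_n\rceil$, Proposition~\ref{prop:key}(a) and~\eqref{eq:clock} then give, for large $n$,
\begin{equation}\label{eq:budget}
\max_{1\le k\le n}I(X_k)\le K_{L_n},\qquad B_{L_n}=O(t_n^{b+2\eps}),\qquad n\le t_n^C .
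\end{equation}
Item (i) now follows from~\eqref{eq:conc} with $m=0$.

\paragraph{Convergence of the weights.} Let $\xi_k=w_k(e_{I(X_k)}-\ts)$. Then
\begin{equation}\label{eq:linear}
S_n(\theta_n-\ts)=u_0-S_0\ts+\sum_{k=1}^n\frac{\gamma S_{k-1}}{g(S_{k-1})}\,\xi_k .
\end{equation}
A sum of vectors $\xi_k$ with $k<\tau$ has total mass zero, and its positive entries have index at most $K$. Its $\ell^1$ norm is twice the sum of these entries. Hence~\eqref{eq:conc} also bounds $\|\sum_{k=m+1}^n\xi_k\|_1$.

For large $l$, consider the interval of indices $k\le n$ such that $L_k=l$. On it, $S_{k-1}\in[e^{l-2},e^l]$ and the clock advances by at most $Cg(e^l)$. The coefficients in~\eqref{eq:linear} have maximum and total variation at most $Ce^l/g(e^l)$ there, because $|(s/g(s))'|\le C/g(s)$. The condition $b<\alpha$ gives $B_l=o(g(e^l))$ for $\eps$ small. By summation by parts, the interval contributes at most $Ce^l\sqrt{B_l/g(e^l)}$ to~\eqref{eq:linear}, in $\ell^1$ norm. Therefore
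\[
\sup_i|\theta_n(i)-\ts(i)|=O\Big(e^{-L_n}\Big(1+\sum_{l\le L_n}e^l\sqrt{B_l/g(e^l)}\Big)\Big),
\]
and the same holds in $\ell^1$ if $u_0$ is summable. For $\alpha<1$, the right-hand side is $O(L_n^{-(\alpha-b)/(2-2\alpha)+\eps})$. For $\alpha=1$, it is $O(S_n^{-\min(\mu/2,1)}L_n^C)$. In view of~\eqref{eq:clock}, this is (ii).\qed

\subsection{Proof of Theorem~\ref{thm:sharp}}

\paragraph{Ladders.} We take the counting measure for $\lambda$ and define $\pi$ up to normalization. Unspecified values of $q$ are zero. For $x\ne x'$,
\[
P_\theta(x,x')=q(x,x')\wedge\frac{\pi(x')q(x',x)}{\pi(x)}\Big(\frac{u(I(x))}{u(I(x'))}\Big)^a .
\]
There is a root $o$, with $\X_1=\{o\}$ and $\pi(o)=1$. A \emph{ladder of rank $r\ge1$} contains a half-line $y_1,y_2,\dots$ of points of $\X_2$, with
\[
\pi(y_h)=2^{-r-h},\qquad q(y_h,y_{h+1})=q(y_{h+1},y_h)=q(y_1,o)=\tfrac18,\qquad q(o,y_1)=2^{-r-3}.
\]
Given integers $3\le\ell_0=\ell_1\le\ell_2\le\cdots$, let $h_1=10\ell_1$ and, for $j\ge1$,
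\[
h_{j+1}=h_j+3\ell_{j+1},\qquad D_j=\{y_h:h_j-2\ell_j<h\le h_j-\ell_j\}.
\]
The ladder also contains points $z_j$, called \emph{lifts}. Each forms a stratum, whose weight we denote by $u(z_j)$. We set $\pi(z_j)=2^{-\ell_j}\pi(y_{h_{j+1}})$ and, for $x\in D_j$,
\[
q(x,z_j)=\tfrac12,\qquad q(z_j,x)=2^{-\ell_j},\qquad q(z_j,y_{h_{j+1}})=\tfrac18,\qquad q(y_{h_{j+1}},z_j)=2^{-\ell_j-3}.
\]
A lift $z_0$, when present, is defined in the same way with $D_0=\{o\}$, except that $q(o,z_0)=2^{-r-3}$.

We use at most one ladder of each rank. Then $\pi$ is summable and the rows of $q$ have sum at most one. To check A1, view the space as a tree rooted at $o$, where the parent of $y_h$ is $y_{h-1}$ (with $y_0=o$) and the parent of $z_j$ is $y_{h_{j+1}}$. The unbiased chain moves from $x\ne o$ to its parent with probability $1/8$, and the subtree of $x$ has mass at most $4\pi(x)$. A set $A\not\ni o$ is covered by the subtrees of those of its points whose parent is not in $A$. The stationary flow out of $A$ is thus at least $\pi(A)/32$. Cheeger's inequality~\cite{LS} gives a gap of at least $k^2/8$ when the flow out of every set $A$ is at least $k\pi(A)\pi(A^c)$. So A1 holds.

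No two lifts are adjacent, so some stratum is visited infinitely often. By~\eqref{eq:mult}, $S_n\to\infty$.

\paragraph{Crossing a lift.} For $j\ge1$, call $z_j$ \emph{open} if $(u(2)/u(z_j))^a\ge2^{7\ell_{j+1}}$. In that case $P_\theta(x,z_j)=1/2$ for all $x\in D_j$. An open lift stays open until it is visited. \emph{Stage $j$} starts at $y_{h_j}$. It \emph{succeeds} if the chain stays on the half-line until it jumps to $z_j$, then leaves $z_j$ for $y_{h_{j+1}}$, and the clock advances by at most $66\ell_j$ in all. A successful stage contains at least $\ell_j$ visits to $\X_2$ and none to $o$.

\begin{lem}\label{lem:stage}
Let $S_0=1$. Suppose that stage $j$ starts at a stopping time, with clock $t$ and with $z_j$ open. Its conditional probability of failure is at most
\[
C(t+\ell_j)^C\,e^{-c\ell_{j-1}}\ln\big(2/u_0(z_j)\big),
\]
where $C$ and $c$ depend only on $\alpha,\mu,\gamma$. For a chain at $z_0$ with clock $t$, the same bound, with $\ell_{-1}=\ell_0$, holds for the probability of not leaving $z_0$ for $y_{h_1}$ within clock time $\ell_0+1$.
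\end{lem}

\begin{proof}
Write $\ell=\ell_j$. Until it leaves the half-line or reaches $y_1$, the height follows a random walk which goes up with probability $1/16$ and down with probability $1/8$. This walk ever reaches $h_j+\ell$ with probability $2^{-\ell}$. By Hoeffding's inequality, it fails to reach $h_j-2\ell$ in $64\ell$ steps with probability at most $e^{-\ell/32}$. The chain crosses $D_j$ without jumping to $z_j$ with probability at most $2^{-\ell}$. It jumps from $y_{h_j}$ to $z_{j-1}$ during these steps with probability at most $8\ell\,2^{-\ell_{j-1}}$. Outside these events it enters $z_j$ within $64\ell$ steps.

Let $\omega_1\le\omega_2\le\cdots$ be the successive values that $w_\theta(z_j)$ would take if the chain then stayed at $z_j$. They are determined at the entrance time. At the $k$-th step of the sojourn, the chain moves to $y_{h_{j+1}}$ with probability at least $\omega_k/8$, and to $D_j$ with probability at most $\ell2^{-\ell}$. Otherwise it stays, and the clock advances by $\omega_k$. Let $m$ be the first integer with $\omega_1+\dots+\omega_m\ge\ell$. The chain fails to leave $z_j$ for $y_{h_{j+1}}$ within $m$ steps with probability at most $e^{-\ell/8}+m\ell2^{-\ell}$. When it does so leave, the sojourn takes clock time at most $\ell+1$. Finally, \eqref{eq:mult} gives
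\[
m\le(1+g(S)/\gamma)\ln(S/u_0(z_j)),
\]
where $S$ is the value of $S_n$ after $m$ stays. The clock is then at most $t+66\ell$, and~\eqref{eq:clock} concludes the proof.
\end{proof}

\paragraph{Proof of (i).} It suffices to treat $\beta=1/\alpha$. Take one ladder, of rank $1$, with lifts $\X_{j+2}=\{z_j\}$ for all $j\ge1$. For a small $\delta\in(0,1)$ and a large $A$, set
\[
\ell_j=\lceil A\ln(j+1)+\delta j^{\beta-1}\rceil,\qquad u_0(z_j)=(j+1)^{-A^2},\qquad u_0(2)=\tfrac12,\qquad X_0=y_{h_1},
\]
and choose $u_0(1)$ so that the total mass is one. Then A3 holds, and so does A2, since $h_{j+1}\ge\delta j^\beta/\beta$.

Suppose that $j\ge2$ and that stages $1,\dots,j-1$ have succeeded. Put $s=\ell_1+\dots+\ell_{j-1}\ge\delta(j-1)^\beta/\beta$. The clock is at most $66s$, and $\X_2$ has been visited at least $s$ times. By~\eqref{eq:clock}, \eqref{eq:mult} and the identity $\beta(1-\alpha)=\beta-1$,
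\[
\ln(2u(2))\ge cs^{1-\alpha}\ge c\,\delta^{1-\alpha}(j+1)^{\beta-1},
\]
where $c$ does not depend on $\delta$ or $A$. Choose $\delta$ such that $ac\,\delta^{1-\alpha}\ge7\delta\ln2$. For $A$ large, $z_j$ is then open at the start of stage $j$, for every $j\ge1$: the term $aA^2\ln(j+1)$ absorbs the other contributions to $7\ell_{j+1}\ln2$. As $\ell_{j-1}\ge\frac A2\ln(j+1)$, Lemma~\ref{lem:stage} bounds the probability that some stage fails by
\[
CA^C\sum_{j\ge1}(j+1)^{C-cA},
\]
with constants independent of $A$. This is less than one for large $A$. If all stages succeed, then $o$ is never visited and $\theta_n(1)=u_0(1)/S_n\to0$.

\paragraph{Proof of (ii).} Let $X_0=o$ and $u_0(i)=1/(i(i+1))$. Take one ladder of each rank $r\ge1$, and number their lifts consecutively. Let $i_r$ be the number of strata used before rank $r$. In the ladder of rank $r$, all the $\ell_j$ are equal to an integer $\ell\ge4^r\vee i_r^\beta$, and the lifts are $z_0,\dots,z_J$, where
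\[
J=\big\lceil\ell^{(2\alpha-1)/(1-\alpha)}\big\rceil .
\]
The assumption reads $(\beta-1)(2\alpha-1)\le1-\alpha$, and it gives $(j+1)^{\beta-1}\le C\ell$ for $j\le J$. The index $i=i_r+j+1$ of $z_j$ therefore satisfies $i^\beta\le C(j+1)\ell$. Since $\pi(z_j)\le2^{-(j+1)\ell}$, A2 holds. Note also that $u_0(z_j)\ge\ell^{-C}$ and
\[
P_\theta(o,z_0)=2^{-r}\Big(\frac18\wedge2^{-12\ell}\Big(\frac{u(1)}{u(z_0)}\Big)^a\Big).
\]

Let $\Gamma$ be the event that $\theta_n(i)\to\ts(i)$ for $i=1,2$. Let $T$ be the hitting time of the set $\{z_0\}\cup D_1$ of ladder $r$. No lift of this ladder is visited before $T$. We claim that $\P(\Gamma\setminus E_r)\to0$ as $r\to\infty$, where
\[
E_r=\{T<\infty,\ X_T=z_0,\ 2^{8\ell}\le S_T^a\le2^{14\ell},\ \theta_T(2)\ge\ts(2)/2\}.
\]
On $\Gamma$ we have $u_n(1)\sim\ts(1)S_n$ and $u_n(1)/u_{n-1}(1)\to1$. For large $r$, there are thus at least $\ell$ visits to $o$ at which $u_n(1)^a\ge2^{12\ell}$ and $S_n^a\le2^{13\ell}$. Each such visit before $T$ is followed by a jump to $z_0$ with probability $2^{-r-3}$. Since $\ell\ge4^r$, we get $T<\infty$ and $S_T^a\le2^{14\ell}$ on $\Gamma$, up to an event of vanishing probability.

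On $\Gamma$, the weights $w_k$ of the visits to $\X_1\cup\X_2$ are bounded away from zero. By~\eqref{eq:clock}, for large $r$ there are at most $\ell^C$ such visits with $S_n^a\le2^{14\ell}$. From $o$, when $S_n^a<2^{8\ell}$, a jump to $z_0$ has probability at most $\ell^C2^{-4\ell}$. From $y_2$, the chain reaches $D_1$ before $y_1$ with probability at most $2^{1-8\ell}$. A union bound over the first $\ell^C$ visits proves the claim, the condition on $\theta_T(2)$ being eventually satisfied on $\Gamma$.

On $E_r$, for large $r$, the lifts $z_1,\dots,z_J$ are open at time $T$, and $t_T\le\ell^C$. By Lemma~\ref{lem:stage}, with conditional probability tending to one, the chain leaves $z_0$ for $y_{h_1}$ and stages $1,\dots,J$ succeed. During this period it avoids $o$ and visits $\X_2$ at least $\ell J$ times. Either $S_n$ exceeds $2S_T$ during the period, or each of these visits has
\[
w_k\ge\ts(2)/4,\qquad\gamma_k\ge c\,\ell^{-\alpha/(1-\alpha)}\ge c/(\ell J).
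\]
In both cases $S_n$ is multiplied by at least $1+c$, with $c$ independent of $r$, while $u_n(1)$ does not change. So $\theta_n(1)\le\theta_T(1)/(1+c)$ for some $n>T$. On $\Gamma$ this can happen for only finitely many $r$. Hence $\P(\Gamma\cap E_r)\to0$, and $\P(\Gamma)=0$.\qed

\subsection{Proof of Corollary~\ref{cor:lln}}

If $f\ge0$ is bounded and supported in $\X_i$, then $f(X_k)=w_kf(X_k)/\rho(\theta_{k-1}(i))$. Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:local}
\frac1{t_n}\sum_{k=1}^nf(X_k)\to\frac{\pi(f)}{\rho(\ts(i))}\qquad\text{almost surely.}
\end{equation}
For $d<\infty$, all the almost sure statements follow, since $Z_n\to Z$.

\paragraph{Infinitely many strata.} Here $Z\le C\sum_i\ts(i)^{1-a}<\infty$. We must bound the number of visits to remote strata. We keep the setting of Section~\ref{sec:main} and write $t,L,K,B$ for $t_n,L_n,K_{L_n},B_{L_n}$. Recall that $\eps$ is arbitrarily small in~\eqref{eq:budget}.

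Let $A\subset\{1,\dots,K\}$ and $z\in(0,1)$. A visit to $\X_i$ at a time $k\le n$ with $\theta_{k-1}(i)\ge z$ has $w_k\ge cz^a$. Any other visit multiplies $u(i)$ by at least $1+c\gamma_nz^{a-1}$, and $\ln(u_n(i)/u_0(i))\le CL$. By~\eqref{eq:rare},
\[
\#\{1\le k\le n:I(X_k)\in A\}\le Cz^{-a}\Big(t\sum_{i\in A}\ts(i)+B\Big)+C|A|L\Big(1+\frac{z^{1-a}}{\gamma_n}\Big).
\]
Fix $\delta\in(0,1-b)$. For the strata with $\ts(i)<1/t$, take $z=\gamma_n$. Since $t\sum_{i\in A}\ts(i)\le t^\eps\sum_i\ts(i)^\eps$, the bound is $O(t^{a\alpha+b+2\eps})$. For the $O(\ln t)$ strata with $1/t\le\ts(i)<t^{-\delta}$, take $z=t^{-\delta}$. Since $L/\gamma_n=O(t\ln t)$, the bound is $O(t^{1-\delta(1-a)+\eps})$. There is thus a deterministic $\delta'>0$ such that
\begin{equation}\label{eq:far}
\#\{k\le n:\ts(I(X_k))<t_n^{-\delta}\}=O(t_n^{1-\delta'}).
\end{equation}

By Theorem~\ref{thm:main}(ii) and the last bound in~\eqref{eq:budget}, we can choose $\delta$ so small that $\sup_i|\theta_{k-1}(i)-\ts(i)|\le t^{-\delta}/2$ for all $k\ge\sqrt t$, when $n$ is large. At such a time, a visit to a stratum with $\ts(i)\ge t^{-\delta}$ has $w_k\ge\rho(\ts(i))/2$. Applying~\eqref{eq:rare} to each of these $O(\ln t)$ strata, we obtain for every $J$
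\[
\#\{k\le n:I(X_k)>J\}\le4t\sum_{i>J}\frac{\ts(i)}{\rho(\ts(i))}+O\big(\sqrt t+Bt^\delta\ln t+t^{1-\delta'}\big).
\]
The error term is $o(t)$. Together with~\eqref{eq:local}, this proves~\eqref{eq:lln}.

\paragraph{Convergence in law for $d<\infty$.} Let $\nu=\nu_{\ts}/Z$, and let $r<1$ be the norm of $P_{\ts}$ on the centered functions of $L^2(\nu)$. For $\eps>0$ there is a neighborhood $\mathcal U$ of $\ts$ on which $|p_\theta-p_{\ts}|\le\eps p_{\ts}$. For $\theta\in\mathcal U$, as kernels,
\[
P_\theta\le Q:=(1+\eps)P_{\ts}+\eps\,\mathrm{Id}.
\]
The singular part of the law of $X_m$ has vanishing mass. We can thus choose $m$, and a set $E$ on which this law has a bounded density, so that the event $\{X_m\in E,\ \theta_k\in\mathcal U\text{ for all }k\ge m\}$ has probability at least $1-\eps$.

Let $\varphi_n$ be the $\nu$-density of the law of $X_n$ restricted to $\{X_m\in E,\ \theta_k\in\mathcal U\text{ for }m\le k<n\}$. By reversibility, $\varphi_{n+1}\le Q\varphi_n$. As $\nu(\varphi_n)\le1$,
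\[
\|\varphi_{n+1}\|_2\le(1+\eps)(1+r\|\varphi_n\|_2)+\eps\|\varphi_n\|_2 .
\]
So $\limsup_n\|\varphi_n\|_2\le C$, uniformly in small $\eps$. Since $\varphi_{n+l}\le Q^l\varphi_n$, we get for $0\le f\le1$
\[
\limsup_n\E[f(X_n)]\le\nu(f)+\eps+Cr^l+C\big((1+2\eps)^l-1\big).
\]
Let $\eps\to0$, then $l\to\infty$, and apply the result to $1-f$ as well. This gives $\E[f(X_n)]\to\nu(f)$. The last limit follows because $Z_{n-1}w_n-Zw_{\ts}(X_n)$ is bounded and tends to zero almost surely.\qed

\subsection{Proof of Theorem~\ref{thm:clt}}

The kernel $P_{\ts}$ is not assumed to have a spectral gap, so we solve a Poisson equation approximately, for truncated weights. Assume that $0\le f\le1$. For large $n$, set
\[
z=n^{-\zeta/3},\qquad\vartheta(i)=\ts(i)\vee z,\qquad m=\lceil n^{3/4}\rceil,\qquad T=\kappa^{-1}\ln n .
\]
All sums below run over $m<k\le n$. The bounded Markov generator $\mathcal L=w_\vartheta^{-1}(P_\vartheta-\mathrm{Id})$ is self-adjoint in $L^2(\pi)$, with Dirichlet form $\cE_\vartheta\ge\kappa\operatorname{Var}_\pi$. The functions $\varphi=\int_0^Te^{s\mathcal L}\bar f\,\rmd s$ and $R=e^{T\mathcal L}\bar f$ satisfy
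\[
\mathcal L\varphi=R-\bar f,\qquad|\varphi|\le T,\qquad|R|\le1,\qquad\pi(|R|)\le1/n .
\]
Let $M_n=\sum(\varphi(X_{k+1})-P_{\theta_k}\varphi(X_k))$, and let $\langle M\rangle_n$ be the sum of the conditional variances of its terms. We shall prove that
\begin{equation}\label{eq:clt}
\sum w_k\bar f(X_k)=M_n+o_\P(\sqrt n),\qquad\langle M\rangle_n=n\sigma^2/Z+o_\P(n).
\end{equation}
The terms of $M_n$ are bounded by $2T$. The central limit theorem for martingale arrays \cite[Corollary~3.1]{HH} then gives $M_n/\sqrt n\to\mathcal N(0,\sigma^2/Z)$ in law. The theorem follows, since $n/t_n\to Z$ and the first $m$ terms of $\sum_kw_k\bar f(X_k)$ contribute $o(\sqrt n)$ by Theorem~\ref{thm:main}(i).

A fixed time shift changes the quantities in~\eqref{eq:clt} by $O(T^2)$, so we may work in the reduced setting. Take $L=\lceil(2/\mu)\ln n\rceil$ and $K=K_L$. Then $B\le(\ln n)^C$, and $n<\tau$ for large $n$, almost surely on $\Omega_0$. By Proposition~\ref{prop:key}(a), we may replace $\theta_{k-1}$ by $\theta_k$ in Proposition~\ref{prop:key}(c), and $w_k$ by $w_{\theta_k}(X_k)$ in Lemma~\ref{lem:conc}, at a cost $CB$.

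\paragraph{Comparison of the kernels.} Let $\chi_\theta=(1-\Phi_\vartheta/\Phi_\theta)\vee(-1)$, with $\chi_\theta=0$ where $\Phi_\theta=0$. Define
\begin{align*}
Y_\theta(x)&=\int\chi_\theta(x,x')(\varphi(x')-\varphi(x))\,p_\theta(x,x')\,\rmd\lambda(x'),\\
\Lambda_\theta(x)&=\int|\chi_\theta(x,x')|\,p_\theta(x,x')\,\rmd\lambda(x').
\end{align*}
Let $\mathcal R$ be the union of the strata with $\ts(i)<z$. By Theorem~\ref{thm:main}(ii), for large $n$ we have $\sup_i|\theta_k(i)-\ts(i)|\le z^2$ for all $k>m$. For $\theta=\theta_k$, the ratio $w_\theta/w_\vartheta$ is then at most $1+z$ everywhere, and at least $1-z$ outside $\mathcal R$. The truncation in $\chi_\theta$ is thus inactive, so that $Y_\theta=P_\theta\varphi-\varphi-w_\theta\mathcal L\varphi$, that is,
\begin{equation}\label{eq:poisson}
w_\theta\bar f=\varphi-P_\theta\varphi+w_\theta R+Y_\theta .
\end{equation}
Moreover $\Lambda_\theta\le z+\un_{\mathcal R}+P_\theta\un_{\mathcal R}$. The sums $\sum P_{\theta_k}\un_{\mathcal R}(X_k)$ and $\sum\un_{\mathcal R}(X_{k+1})$ differ by a martingale with bounded increments. By~\eqref{eq:far}, which is trivial for $d<\infty$, there is $\delta\in(0,1/4)$ such that
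\begin{equation}\label{eq:Lambda}
\sum\Lambda_{\theta_k}(X_k)=O_\P(n^{1-2\delta}).
\end{equation}

The functions $\chi_\theta$ and $\Phi_\theta$ are symmetric. Hence, for all $\theta$, $\psi\in L^2(\nu_\theta)$ and $s>0$,
\[
\frac sT\Big|\int Y_\theta\psi^2\,\rmd\nu_\theta\Big|\le s\iint|\chi_\theta|\,|\psi(x)^2-\psi(x')^2|\,\Phi_\theta\,\rmd\lambda\,\rmd\lambda\le\cE_\theta(\psi)+2s^2\int\Lambda_\theta\psi^2\,\rmd\nu_\theta .
\]
Both $\chi_\theta$ and the acceptance probability $p_\theta/q$ are bounded by $1$ and are $2$-Lipschitz for $\Delta$. So $\pm sY_\theta/T-2s^2\Lambda_\theta$ is admissible when $s$ is below a numerical constant. Proposition~\ref{prop:key}(c) with $s=n^{-1/2+\delta}$ and~\eqref{eq:Lambda} give
\[
\sum Y_{\theta_k}(X_k)=O_\P(TBn^{1/2-\delta}).
\]
By~\eqref{eq:rare}, $\sum(w_{\theta_k}|R|)(X_k)=O_\P(B)$. Summing~\eqref{eq:poisson} proves the first part of~\eqref{eq:clt}.

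\paragraph{The variance.} Let $v(x)=\pi(x)^{-1}\int(\varphi(x')-\varphi(x))^2\Phi_\vartheta(x,x')\,\rmd\lambda(x')$. Then $0\le v\le4T^2/z$ and $\pi(v)=2\cE_\vartheta(\varphi)$. By~\eqref{eq:poisson} and the bound $|Y_\theta|\le2T\Lambda_\theta$, for $\theta=\theta_k$,
\[
P_\theta(\varphi^2)-(P_\theta\varphi)^2=w_\theta v-w_\theta^2\bar f^{\,2}+O(T^2\Lambda_\theta+w_\theta|R|).
\]
The error terms add up to $o_\P(n)$. For the first term, apply~\eqref{eq:conc} to $zv/(4T^2)$, noting that $z\ge n^{-1/6}$. For the second, use Theorem~\ref{thm:main} and the uniform continuity of $\rho$. We find
\[
\langle M\rangle_n=(t_n-t_m)\big(2\cE_\vartheta(\varphi)-\pi(w_{\ts}\bar f^{\,2})\big)+o_\P(n).
\]
By the spectral theorem, $\mathcal V(\vartheta)=\int_0^\infty\pi(\bar fe^{s\mathcal L}\bar f)\,\rmd s$, and so $\cE_\vartheta(\varphi)=\pi(\varphi(\bar f-R))=\mathcal V(\vartheta)+o(1)$.

It remains to show that $\mathcal V(\vartheta)\to\mathcal V(\ts)$. As $z\downarrow0$, the forms $\cE_\vartheta$ increase to $\cE_{\ts}$, so $\mathcal V(\vartheta)$ decreases to a limit $\mathcal V_0\ge\mathcal V(\ts)$. The centered maximizers are bounded in $L^2(\pi)$ by $1/\kappa$. Let $\psi$ be one of their weak limit points. For each $z_0\in(0,1)$, weak lower semicontinuity gives $2\pi(\bar f\psi)-\cE_{\ts\vee z_0}(\psi)\ge\mathcal V_0$. Letting $z_0\downarrow0$, we get $\mathcal V(\ts)\ge\mathcal V_0$. This proves the second part of~\eqref{eq:clt}.\qed

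\end{document}
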